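\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bk}[1]{\langle #1\rangle}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calU}{\mathcal{U}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\rk}{rk}

\title{Commutation trees and the conjugacy problem\\
for automorphisms with unipotent linear polynomial part}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dahmani and Touikan solved the conjugacy problem for the exponentially growing
outer automorphisms of a free group whose polynomial part is unipotent linear.
Starting from the same general reduction theorem, we give a much shorter proof.
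We reprove in full the properties of unipotent linear suspensions that the
reduction requires: algorithmic tractability, the mixed Whitehead problem, and
the Minkowski property for all finitely generated subgroups. The first two are
read off a tree defined by commutation. The third is obtained mainly by counting
Betti numbers of finite covers.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Conjugacy, growth and suspensions}

Let $F$ be a finitely generated free group, and let $\phi\in\Aut(F)$ have outer
class $\Phi$. The \emph{suspension} of $\phi$ is $\Gamma=F\rtimes\bk t$, where
$tft^{-1}=\phi(f)$. The \emph{height} $h:\Gamma\to\Z$ kills the \emph{fibre} $F$
and sends $t$ to $1$. An automorphism $\psi$ of $F$ extends to a height
preserving (that is, fibre and orientation preserving) isomorphism between the
suspensions of $\phi$ and $\phi'$ exactly when its class conjugates $\Phi$ to
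$\Phi'$.

Write $|f|$ for word length and $\|f\|$ for cyclically reduced length. We say
that $\phi$ is \emph{linear} if $\|\phi^k(f)\|=O(k)$ as $k\to+\infty$, for every
$f\in F$. It is \emph{unipotent linear} if it also acts unipotently on
$H_1(F;\Z)$. The same words apply to $\Phi$ and $\Gamma$.

For an arbitrary $\Phi$, the maximal polynomially growing subgroups $P\le F$ are
finitely generated and fall into finitely many conjugacy classes. The least
positive power of $\Phi$ that preserves the class of $P$ induces an element of
$\Out(P)$, whose suspension we call \emph{peripheral}. The \emph{polynomial part
of $\Phi$ is unipotent linear} if all its peripheral suspensions are. Our
purpose is to give a short proof of the main theorem of \cite{DT23}.

\begin{thm}[Dahmani--Touikan]\label{thm:main}
Conjugacy in $\Out(F)$ is decidable among the exponentially growing outer
automorphisms whose polynomial part is unipotent linear.
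\end{thm}

\subsection{The reduction and the results}

As in \cite{DT23}, the exponential part is handled by the main theorem of the
earlier paper \cite{DT21}. We quote it with stronger hypotheses than necessary.

\begin{thm}[\cite{DT21}]\label{thm:red}
Let $\calU$ be a class of suspensions of finitely generated free groups, and let
$\calU'$ be the class of their finitely generated subgroups. Assume that:
\begin{enumerate}
\item the presentations of the groups in $\calU$, and in $\calU'$, are
recursively enumerable; uniformly in $\calU'$, one can compute finite
presentations of finitely generated subgroups, and solve the membership and
conjugacy problems; subgroups containing no non-abelian free group are finitely
generated;
\item the height preserving isomorphism problem is solvable in $\calU$;
\item for $\Gamma\in\calU$, one can decide whether a height preserving
automorphism sends one given tuple of conjugacy classes of tuples to another;
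\item for $H\in\calU'$, one can compute a characteristic subgroup $H_0$ of
finite index such that $\Out(H)\to\Out(H/H_0)$ has torsion-free kernel.
\end{enumerate}
Then conjugacy is decidable among the elements of $\Out(F)$ whose peripheral
suspensions lie in $\calU$.
\end{thm}

The work of \cite{DT23} is to verify these hypotheses for unipotent linear
suspensions, and this is what we redo. No result of \cite{DT23} is used. The
next three statements contain its Theorems 4.1, 1.4 and 1.5.

\begin{thm}[Tractability]\label{thm:tract}
The class of unipotent linear suspensions satisfies hypothesis 1.
\end{thm}

\begin{thm}[Mixed Whitehead problem]\label{thm:mwp}
Given unipotent linear suspensions $\Gamma,\Gamma'$, and tuples $S_1,\dots,S_m$
in $\Gamma$ and $S'_1,\dots,S'_m$ in $\Gamma'$, one can decide whether some
height preserving isomorphism $\Gamma\to\Gamma'$ sends each $S_j$ to a conjugate
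of $S'_j$. The same holds for fibre preserving isomorphisms.
\end{thm}

\begin{thm}[Minkowski property]\label{thm:mink}
Given a finitely generated subgroup $H$ of a unipotent linear suspension, one
can compute a characteristic subgroup $H_0$ of finite index such that
$\Out(H)\to\Out(H/H_0)$ has torsion-free kernel.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:red} to the class of unipotent linear suspensions.
Hypotheses 1 and 4 are Theorems \ref{thm:tract} and \ref{thm:mink}. Hypotheses 2
and 3 are the cases $m=0$ and $\Gamma=\Gamma'$ of Theorem \ref{thm:mwp}.
\end{proof}

The paper \cite{DT23} also states a monofibration theorem. It is not needed for
Theorem \ref{thm:main}, and Remark \ref{rem:mono} gives a counterexample to it.

\subsection{Overview of the proof and earlier work}

We know of no proof of Theorem \ref{thm:main} other than that of \cite{DT23}.
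The same reduction has since been applied by Bartlett \cite{Bar} to polynomial
parts of finite order, and Feighn and Handel \cite{FH} decide conjugacy for
unipotent automorphisms of polynomial growth. Our proof departs from \cite{DT23}
in three places.

\emph{The tree.} In \cite{DT23} a splitting of $\Gamma$ is built from completely
split train tracks and JSJ theory, and then shown to be canonical. We join each
element of height one to the maximal cyclic subgroups of $F$ that it
centralises. This graph is canonical by definition, it is a forest by Baumslag's
lemma on big powers, and linear growth makes it connected. The resulting
splitting is the known one \cite{CL,KLV,AM,DT23}. The quadratic growth in Lemma
\ref{lem:quad} is of the kind studied by Lustig and Ye \cite{LY}. Kharlampovich
and Miasnikov \cite{KM} use a similar incidence forest for one-relator groups.

\emph{The orbit problem.} We keep the plan of \cite{DT23}: match local data by
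Gersten's algorithm, and finish with linear algebra. Our local data are just
conjugacy classes of pairs of elements of $F$, and Gersten's algorithm is run in
$F$ itself, on an invariant that only has to be finite-to-one. This removes the
normal forms, the linkages of double cosets, the automorphisms of graphs of
groups, and the extension of Gersten's theorem to tuples of subgroups. For
earlier uses of such finite ambiguity see \cite{BV,FH}.

\emph{Torsion.} In \cite{DT23} the Minkowski property goes through Grushko and
JSJ decompositions of $H$, Nielsen realisation, omnipotence, clean covers and
vertex fillings. None of these appears here. If $H\cap F$ is not finitely
generated, the quotient $H_1(H;\Z/6)$ already works, by L\"uck's approximation
theorem. Otherwise the only difficulty comes from roots of the monodromy, and
the tree bounds their degree. Studying $\Out$ through $p$-quotients is classical
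(see \cite{Par}), and L\"uck's theorem was used in \cite{BCR} to distinguish
groups by their finite quotients.

Effective coherence is obtained, as in \cite{DT23}, from the folding method of
Kapovich, Weidmann and Miasnikov \cite{KWM}. We prove the form of it that we
need.

\section{Background on free groups}

We use Bass--Serre theory freely \cite{Ser}. In $F$, roots are unique and
maximal cyclic subgroups are malnormal. For elements of a finitely generated
$A\le F$, cyclically reduced lengths in $A$ and in $F$ agree up to a
multiplicative constant. Simultaneous conjugacy of tuples is decidable. Stallings
graphs \cite{Sta} compute bases, membership, and intersections of cosets of
finitely generated subgroups. They also list the finitely many cosets $xA$ with
$xAx^{-1}=A'$, for non-trivial finitely generated $A,A'$.

The other results that we quote are the following.

\begin{description}
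\item[(F1)] (Big powers \cite{Bau}.) Call $(z,u,z')\in F^3$ a \emph{junction} if
$z$ and $uz'u^{-1}$ do not commute. The cancellation in $z^iuz'^j$ is then
bounded independently of $i,j\in\Z$. So for every finite set of junctions there
is a constant $c$ such that
\[|z_1^{k_1}u_1z_2^{k_2}\cdots u_{n-1}z_n^{k_n}|\ \ge\ \textstyle\sum_i(|k_i|-c)\]
whenever all $(z_i,u_i,z_{i+1})$ are in the set and all $|k_i|>c$.

\item[(F2)] If $\phi$ is unipotent of polynomial growth and $\rk F\ge2$, its
suspension acts without inversions on a tree in which $F$ permutes the edges
freely and transitively, and the vertex stabilisers in $F$ are non-trivial
proper free factors. (Collapse all edges but the top one in the upper triangular
representative of \cite[Theorem 1.1]{BFH2}.) A polynomially growing automorphism
that is trivial on $H_1(F;\Z/3)$ is unipotent \cite[Corollary 5.7.6]{BFH1}.

\item[(F3)] (Gersten \cite{Ger}.) For the action of $\Aut(F)$ on tuples of
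conjugacy classes of finitely generated subgroups, the orbit problem is
solvable, and finite generating sets of stabilisers are computable.

\item[(F4)] (Takahasi \cite{Tak}.) In $F$, an ascending chain of subgroups of
bounded rank stabilises.

\item[(F5)] A non-inner automorphism of $F$ moves some conjugacy class
\cite{Gro}. For each prime $p$, non-conjugate elements of $F$ remain
non-conjugate in some finite $p$-quotient \cite[Proposition I.4.8]{LS}.

\item[(F6)] (Burnside.) An automorphism of a finite $p$-group $P$ that is
trivial on $H_1(P;\Z/p)$ has $p$-power order. (Minkowski.) The kernel of
$GL_n(\Z)\to GL_n(\Z/3)$ is torsion-free.

\item[(F7)] (L\"uck \cite{Luc}.) Let $E$ be finitely presented, and let $(E_i)$
be a descending chain of normal subgroups of finite index with trivial
intersection. Then $b_1(E_i)/[E:E_i]$ converges to a limit that does not depend
on the chain.
\end{description}

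\section{The commutation tree}\label{sec:tree}

\subsection{A canonical forest}

Let $\Gamma$ be any suspension with fibre $F\ne1$. For $s\in\Gamma$, let $F_s$
be the centraliser of $s$ in $F$. Define a bipartite graph $T=T(\Gamma)$ as
follows.
\begin{itemize}
\item The \emph{white} vertices are the elements $s$ of height one with
$F_s\neq1$.
\item The \emph{black} vertices are the maximal cyclic subgroups $C$ of $F$ that
are centralised by some white vertex.
\item An edge joins $s$ to $C$ when $C\le F_s$.
\end{itemize}
The group $\Gamma$ acts on $T$ by conjugation, and height preserving
isomorphisms induce isomorphisms of these graphs. By uniqueness of roots, every
non-trivial element of $F_s$ lies in a neighbour of $s$.

Let $s$ be adjacent to $C$. Since $\Gamma=F\bk s$, the stabilisers are
\[\Gamma_s=F_s\times\bk s,\qquad \Gamma_C=C\times\bk s\simeq\Z^2 .\]
So the neighbours of $C$ commute and differ by elements of $C$, and $\Gamma_C$
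fixes all of them. An element that fixes two distinct neighbours of $s$ lies in
$\bk s$.

Consider a path $s_0,C_1,s_1,\dots,C_n,s_n$ without backtracking, and put
$z_i=s_{i-1}s_i^{-1}\in C_i\setminus\{1\}$. Consecutive $z_i$ do not commute.
Since $s_{i-1}$ commutes with $s_i$,
\begin{equation}\label{eq:twist}
s_0^k\,s_n^{-k}=z_1^k\cdots z_n^k\qquad\text{for all }k\in\Z .
\end{equation}

\begin{lem}\label{lem:forest}
The graph $T$ is a forest. Distinct white vertices $s,s'$ of one component
satisfy $\bk s\cap\bk{s'}=1$. No non-trivial element fixes a ray pointwise.
\end{lem}

\begin{proof}
For $n\ge1$ and all large $k$, the right side of \eqref{eq:twist} is non-trivial
by (F1). This gives the first two claims. An element fixing a ray lies in
$\bk s$ for every interior white vertex $s$ of the ray, so it is trivial.
\end{proof}

\subsection{Connectedness}

\begin{lem}\label{lem:quad}
Let $T'$ be a $\Gamma$-invariant component of $T$. Then $T'=T$. Moreover, if $s$
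has height one and is not a vertex of $T$, then $|s^kas^{-k}|$ grows at least
quadratically in $k$ for some $a\in F$.
\end{lem}

\begin{proof}
Let $s$ have height one. If $s$ is elliptic in $T'$, it fixes a white vertex $r$
of $T'$. Then either $s=r$ or $1\neq sr^{-1}\in F_s\cap F_r$, so $s$ is a vertex
of $T'$. If $s$ is hyperbolic in $T'$, its centraliser acts on its axis by
translations, faithfully by Lemma \ref{lem:forest}. This centraliser is
therefore cyclic, so $F_s=1$ and $s$ is not a vertex of $T$. Hence $T'=T$.

Suppose now that $s$ is hyperbolic. Take a segment
$s_0,C_1,\dots,s_n=ss_0s^{-1}$ of its axis, and put $u=ss_0^{-1}\in F$. Then
$s_n=us_0u^{-1}$, so \eqref{eq:twist} gives
$s_0^jus_0^{-j}=z_1^j\cdots z_n^ju$. Thus $s^k=(us_0)^k=w_ks_0^k$, where
\[w_k=\prod_{j=0}^{k-1}\big(z_1^j\cdots z_n^j\,u\big),
\qquad\text{and so}\qquad s^kz_1s^{-k}=w_kz_1w_k^{-1}.\]
The element $y=uz_1u^{-1}=sz_1s^{-1}$ lies in the black vertex that follows
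$C_n$ on the axis. Hence $(z_n,u,z_1)$ and $(z_n,y,z_n)$ are junctions, as are
the $(z_i,1,z_{i+1})$. The factors with $j\le c$ contribute a fixed prefix and
suffix to $w_kz_1w_k^{-1}$, and (F1) bounds the length of the rest below by a
quadratic in $k$.
\end{proof}

\begin{prop}\label{prop:tree}
If $\Gamma$ is unipotent linear, then $T$ is a non-empty tree.
\end{prop}

\begin{proof}
We induct on $\rk F$. In rank one, $\Gamma=\Z^2$ and $T$ is a star. Otherwise
let $Y$ be the tree of (F2). Each edge $e$ of $Y$ is fixed by an element $s_e$
of height one. If $y$ is an endpoint of $e$, with stabiliser $F_y$ in $F$, then
$\Gamma_y=F_y\rtimes\bk{s_e}$. This suspension is unipotent linear because $F_y$
is a free factor. By induction $T(\Gamma_y)$ is a tree, and it is a subgraph of
$T$.

Let $e=[y,y']$, and let $a\in F_y$ and $b\in F_{y'}$ be non-trivial. In the
subgroup $F_y*F_{y'}$ of $F$, the cyclically reduced length of $s_e^kab\,s_e^{-k}$
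is the sum of the lengths of $s_e^kas_e^{-k}$ in $F_y$ and $s_e^kbs_e^{-k}$ in
$F_{y'}$. This sum is therefore $O(k)$. By Lemma \ref{lem:quad}, $s_e$ is a
vertex of both $T(\Gamma_y)$ and $T(\Gamma_{y'})$. So the invariant subgraph
$\bigcup_yT(\Gamma_y)$ is connected, and Lemma \ref{lem:quad} shows that its
component is all of $T$.
\end{proof}

\begin{rem}\label{rem:re}
Conversely, suppose that some white vertex $s$ is joined by a path to $fsf^{-1}$
for each $f$ in a basis of $F$. The same then holds for all $f\in F$, and
\eqref{eq:twist} reads $s^kfs^{-k}=z_1^k\cdots z_n^kf$. So $\phi$ and
$\phi^{-1}$ are linear. Since such paths can be searched for, the unipotent
linear automorphisms form a recursively enumerable set, closed under inversion.
\end{rem}

\subsection{Large vertices}\label{sec:large}

From here to the end of Section \ref{sec:mwp}, $\Gamma$ is unipotent linear and
$\rk F\geq2$. In smaller rank $\Gamma$ is $\Z$ or $\Z^2$, and Theorems
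\ref{thm:tract} and \ref{thm:mwp} are linear algebra.

The vertices of $T$ can be enumerated, and equality and adjacency are decidable.
So geodesics can be found by search. In particular one can decide whether an
element is hyperbolic, and if so compute a fundamental segment of its axis.

A white vertex $s$ is \emph{large} if $F_s$ is not cyclic, or equivalently if
$s$ has at least two neighbours. It is then the only element of height one that
centralises $F_s$. Large vertices exist, since otherwise $T$ would have a single
black vertex, which would be normal in $F$. Let $T_0$ be their convex hull. All
its white vertices are large.

Let $K$ be the convex hull of one large vertex and its translates by a basis of
$F$. Then $FK$ is an $F$-invariant subtree of $T_0$. If a white vertex $s$ lies
outside it, then $F_s$ fixes the first edge from $s$ towards $FK$, and so is
cyclic. Hence $T_0=FK$.

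Let $C$ be a black vertex. An edge of $K$ with black end $C'$ has at most one
$F$-translate ending at $C$, because the stabiliser of $C'$ fixes it. The
conjugacy problem in $F$ finds this translate. Thus \emph{the edges of $T_0$ at
a given black vertex are finite in number and can be listed}. Consequently
\[M(\Phi)=\max\{\,|m| : ss'^{-1}=c^m,\ \text{$s,s'$ large neighbours of a black
vertex $\bk c$}\,\}\]
is finite and computable. It depends only on the conjugacy class of $\Phi$.

\begin{lem}\label{lem:root}
If $\Phi\ne1$ is unipotent linear and $q\ge1$, then $q\le M(\Phi^q)$.
\end{lem}

\begin{proof}
As $\Phi\ne1$, the group $F$ fixes no white vertex. So $T_0$ contains two
distinct large neighbours $s,s'$ of some $\bk c$, and $ss'^{-1}=c^m$ with
$m\ne0$. In the suspension $F\rtimes\bk{t^q}$, the elements $s^q,s'^q$ are large
neighbours of $\bk c$, and $s^qs'^{-q}=c^{mq}$.
\end{proof}

\begin{rem}\label{rem:mono}
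Theorem 1.3 of the arXiv version of \cite{DT23} asserts that unipotent linear
automorphisms with isomorphic suspensions are conjugate in $\Out(F)$, up to
inversion. Here is a counterexample, which is not used below.

For $c=(c_1,\dots,c_4)$ in $F(a,b)$, let $\phi_c\in\Aut(F(a,b,x_1,\dots,x_4))$
fix $a,b$ and send $x_i$ to $c_i^{-1}x_ic_i$. Its suspension has the relators
$[t,a]$, $[t,b]$ and $[x_i,c_it]$. The substitution $a\mapsto at^{-2}$
identifies the suspensions for
\[c=(b,\ a,\ ab,\ ab^3)\qquad\text{and}\qquad
c'=(b,\ a^{-1},\ (ab)^{-1},\ (ab^3)^{-1}).\]
In both cases $T_0$ is the subdivided Bass--Serre tree of the amalgam of
$F_t=\bk{a,b}$ with the four groups $\bk{c_i,x_i}$, since the natural map from
that tree to $T_0=FK$ is onto and locally injective. The elements $st^{-1}$, for
$s$ large at distance two from $t$, are the $F_t$-conjugates of the $c_i$.

So a conjugacy between the classes of $\phi_c$ and $\phi_{c'}^{\pm1}$ would give
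an element of $GL_2(\Z)$ sending $\{(0,1),(1,0),(1,1),(1,3)\}$ onto
$\{(0,1),(-1,0),(-1,-1),(-1,-3)\}$. It would fix $(0,1)$, the only vector of
either set that forms a basis with each of the other three. Then $\{0,-1,-3\}$
would be a translate of $\{0,1,3\}$, which it is not.
\end{rem}

\section{Algorithmic tractability}\label{sec:tract}

In this section we prove Theorem \ref{thm:tract}. The codes and shears
introduced on the way will also serve for the mixed Whitehead problem.

\subsection{Folding}

Let $L\le F_s\times\bk s$ be finitely generated. Nielsen reduction of the first
coordinates of its generators writes $L$ as a direct product of $L\cap\bk s$ and
a free group that projects isomorphically onto the image $\bar L\le F_s$. This
gives a presentation of $L$, and solves membership in $L$ and conjugacy in $L$.
Every vertex stabiliser lies in some $\Gamma_s$, so this applies at all
vertices.

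Given such an $L\le\Gamma_v$ and two edges $e,e'$ at $v$, we can also compute
$\{x\in L: xe=e'\}$. If $v$ is black, $L$ fixes $e$. If $v$ is white and $e,e'$
end at $C,C'$, the elements of $F$ that conjugate $C$ to $C'$ form a computable
coset of $C$, if there are any. We intersect it with $\bar L$ and pull back to
$L$.

\begin{prop}[compare \cite{KWM}]\label{prop:fold}
Given a finitely generated $H\le\Gamma$ and two vertices, or two edges, $v,w$ of
$T$, one can compute a finite generating set of the stabiliser $H_v$, and decide
whether $w\in Hv$.
\end{prop}

\begin{proof}
Fix a vertex $v_0$. Let $K$ be a finite subtree that contains $v$, $w$, $v_0$,
and $xv_0$ for each generator $x$ of $H$. An \emph{arrow} from a vertex $u$ of
$K$ to a vertex $u'$ of $K$ is an element $x\in H$ with $xu=u'$. Finitely many
arrows generate a groupoid $\calG$, in which each $\calG(u,u')$ is empty or a
computable coset of the finitely generated group $\calG(u,u)$. For oriented
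edges $e,e'$ of $K$ with origins $u,u'$, put
\[\calG(e,e')=\{x\in\calG(u,u'):xe=e'\}.\]
This set is computable, as explained above. It is empty or a coset of the
subgroup $\calG(e,e)$ of $\Gamma_e\simeq\Z^2$.

Start with the arrows $x:v_0\to xv_0$ given by the generators. In each round,
take a representative of each non-empty $\calG(e,e')$ and generators of each
$\calG(e,e)$, and add them as arrows between the \emph{terminal} vertices of
these edges. Ascending chains of subgroups of $\Z^2$ stabilise, so some round
changes none of the finitely many sets $\calG(e,e')$. We stop there. Now
$\calG(e,e')=\calG(\bar e,\bar e')$ for all $e,e'$.

Form a graph $Z$ from $H\times K$ by identifying $(yx,c)$ with $(y,c')$ whenever
$x\in\calG(c,c')$, where $c,c'$ are two vertices or two oriented edges. The last
equality makes this compatible with incidence, and the initial arrows make $Z$
connected. The map $Z\to T$, $(y,c)\mapsto yc$, is locally injective by the
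definition of $\calG(e,e')$. As $T$ is a tree, it is injective. So if $x\in H$
and $xc=c'$, then $(x,c)$ is identified with $(1,c')$, that is,
$x\in\calG(c,c')$. In particular $\calG(v,w)=\{x\in H:xv=w\}$ and
$\calG(v,v)=H_v$.
\end{proof}

Taking $H=F$, we see that each $F_s$ has a computable finite basis.

\subsection{Codes for tuples}

Let $S=(g_1,\dots,g_n)$ be a tuple in $\Gamma$ with a non-trivial entry. We
attach to $S$ some vertices of $T$, its \emph{anchors}, and some data in $F$,
its \emph{codes}. Every code includes the list of heights $h(g_i)$. By Serre's
lemma, $S$ fixes a vertex unless some $g_i$ or $g_ig_j$ is hyperbolic, so we can
tell the following two cases apart.

\medskip\noindent\textbf{Elliptic tuples.}
Here $S$ fixes a vertex of the invariant subtree $T_0$, hence a large vertex. If
$S\subset\bk v$ for some large $v$, then $v$ is unique by Lemma
\ref{lem:forest}, and it is the only anchor. Otherwise the anchors are all the
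large vertices fixed by $S$. An anchor $v$ gives the code
\[(F_v;f_1,\dots,f_n),\qquad f_i=g_iv^{-h(g_i)}\in F_v .\]

To list the anchors, find by search a large vertex $s$ fixed by $S$. If
$S\subset\bk s$ we are done. If not, some $g_is^{-h(g_i)}$ is non-trivial, and
the black vertex $C$ containing it is the only neighbour of $s$ that $S$ can
fix. If $v$ is an anchor, then $[s,v]$ has no interior white vertex $r$, since
we would have $S\subset\bk r$, and $r$ would be the only anchor. So the anchors
are among the large neighbours of $C$, which we can list.

\medskip\noindent\textbf{Other tuples.}
Let $g$ be the first hyperbolic element in the list of the $g_i$ and $g_ig_j$.
If $g$ centralises $S$, the anchors are all the black vertices of its axis.
Otherwise they are those black vertices of the axis that minimise
\[D(C)=\textstyle\sum_i d(C,g_iC).\]
In this case they are finite in number and computable, because $D$ is convex and
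proper along the axis. Indeed, if $D$ were bounded on a ray of the axis, each
$g_i$ would fix the end of this ray. Then $[g_i,g]$ would fix a subray
pointwise, and would be trivial.

A \emph{chain} is a sequence $a=(a_0,\dots,a_\ell)$ in $F$, with $\ell\geq1$,
such that $\bk{a_{i-1}}$ and $\bk{a_i}$ are black vertices at distance two for
each $i$. Let $C$ be an anchor, and let $C'$ be the next black vertex on the
oriented axis of $g$. Travel along geodesics through
\[C,\ C',\ g_1C,\ g_1C',\ \dots,\ g_nC,\ g_nC',\]
and choose a generator of each black vertex each time it is met. A code of $S$
is a chain obtained in this way, together with the positions in it of the $2n+2$
vertices displayed.

\begin{lem}\label{lem:code}
One can compute a finite list containing every code of $S$, up to conjugation by
elements of $\bk S$ that centralise $S$. If $\kappa$ is a code of $S$ and
$\theta:\Gamma\to\Gamma'$ is a height preserving isomorphism, then
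$\theta(S)=S'$ if and only if $\theta(\kappa)$ is a code of $S'$.
\end{lem}

\begin{proof}
Each anchor gives finitely many codes. The anchors are finite in number, or
finite modulo $\bk g$ when $g$ centralises $S$. This gives the list.

The construction is natural, so $\theta(\kappa)$ is a code of $\theta(S)$. It
remains to see that a code determines its tuple. In the elliptic case, $F_v$
determines $v$. In the other case, $g_i$ is determined by $h(g_i)$, $g_iC$ and
$g_iC'$, because an element of $F$ that fixes $C$ and $C'$ lies in $C\cap C'=1$.
\end{proof}

\subsection{Shears}

For a sequence $a=(a_0,\dots,a_\ell)$ in $F$, let $\lambda(a)$ be the list of
the $F$-conjugacy classes of the pairs $(a_{i-1},a_i)$. Let $a$ be a chain. Each
of its pairs is centralised by an element of height one, so conjugation in
$\Gamma$ does not change $\lambda(a)$. In particular, $\phi$ belongs to the
stabiliser $B_a\le\Aut(F)$ of $\lambda(a)$.

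Let $b,c$ be sequences with $\lambda(b)=\lambda(c)=\lambda(a)$. Since $b_{i-1}$
and $b_i$ do not commute, there is a unique $x_i\in F$ with
$x_i(b_{i-1},b_i)x_i^{-1}=(c_{i-1},c_i)$. For $0<i<\ell$, the element
$x_i^{-1}x_{i+1}$ centralises $b_i$, which is not a proper power, so
\[x_i^{-1}x_{i+1}=b_i^{\sigma_i}\quad\text{for some }\sigma_i\in\Z .\]
We call $\sigma(b,c)=(\sigma_i)\in\Z^{\ell-1}$ the \emph{shear} from $b$ to $c$.
It is computable.

\begin{lem}\label{lem:shear}
The map $\rho_a:B_a\to\Z^{\ell-1}$, $\psi\mapsto\sigma(a,\psi a)$, is a
homomorphism. If $\psi\in B_a$ and $\lambda(b)=\lambda(a)$, then $\psi a$ is
conjugate to $b$ in $\Gamma$ if and only if
\[\sigma(a,b)\in\rho_a(\psi)+\Z\,\rho_a(\phi).\]
\end{lem}

\begin{proof}
Clearly $\sigma(\psi b,\psi c)=\sigma(b,c)$, and $\sigma(b,c)=0$ exactly when
$b$ and $c$ are conjugate in $F$. Shears also add: if the $x_i$ carry the pairs
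of $b$ to those of $c$, and the $y_i$ carry the pairs of $c$ to those of $d$,
then
\[(y_ix_i)^{-1}(y_{i+1}x_{i+1})=x_i^{-1}c_i^{\sigma_i(c,d)}x_{i+1}
=b_i^{\sigma_i(c,d)+\sigma_i(b,c)} .\]
Hence
$\rho_a(\psi\chi)=\sigma(a,\psi a)+\sigma(\psi a,\psi\chi a)
=\rho_a(\psi)+\rho_a(\chi)$. Finally, $\psi a$ is conjugate to $b$ in $\Gamma$
if and only if some $\phi^k\psi a$ is conjugate to $b$ in $F$, which means that
$\sigma(a,b)=\rho_a(\phi^k\psi)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:tract}}

Let $H\le\Gamma$ be given by finitely many generators.

\emph{Presentation and membership.} With $K$ as in the proof of Proposition
\ref{prop:fold}, that proposition computes the finite quotient graph of groups
for the action of $H$ on the tree $HK$. We have presentations of the vertex
groups, hence of $H$. To decide whether $g\in H$, decide whether some $x\in H$
satisfies $xv_0=gv_0$, and then whether $x^{-1}g\in H_{v_0}$.

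\emph{Conjugacy.} Let $g,g'\in H$ be non-trivial. We may assume that both are
elliptic or both are hyperbolic.

If they are elliptic, fix an anchor $v$ of $g$. A conjugator must send $v$ to an
anchor of $g'$. For each anchor $v'$ of $g'$ in $Hv$, choose $x\in H$ with
$xv=v'$, and test whether $g$ and $x^{-1}g'x$ are conjugate in $H_v$.

If they are hyperbolic, fix a code $\kappa$ of $g$. By Lemma \ref{lem:code}, we
must decide whether an element of $H$ conjugates $\kappa$ to one of the finitely
many listed codes $\kappa'$ of $g'$. Comparing the integer data and $\lambda$,
and applying Lemma \ref{lem:shear} with $\psi=1$, we decide whether an element
of $\Gamma$ does so. Such an element is unique, since an element preserving
$\kappa$ commutes with $g$ and fixes a vertex of its axis, hence the whole axis.
We find it by search, and test whether it lies in $H$.

\emph{The remaining conditions.} By Remark \ref{rem:re}, the above, and Tietze
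transformations, we can enumerate the presentations of the groups in both
classes, each with an explicit embedding in a suspension. So our algorithms also
accept a presentation as input. Finally, a subgroup of $\Gamma$ that contains no
non-abelian free group meets $F$ in a cyclic group, and so is generated by two
elements. \qed

\section{The mixed Whitehead problem}\label{sec:mwp}

We first solve an orbit problem for $\Aut(F)$, and then reduce Theorem
\ref{thm:mwp} to it by means of codes and shears.

\subsection{An orbit problem in the fibre}

A \emph{marked subgroup} is a non-trivial finitely generated subgroup $A\le F$
together with a tuple of its elements, written $(A;f_1,\dots,f_n)$. Conjugacy of
marked subgroups is decidable: list the cosets $xA$ with $xAx^{-1}=A'$, and
solve a simultaneous conjugacy problem in $A$ for each.

\begin{prop}\label{prop:orbit}
Let $\Aut(F)$ act on the lists $X=(\Phi,\mu_1,\dots,\mu_r)$, where
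$\Phi\in\Out(F)$ is unipotent linear and the $\mu_j$ are conjugacy classes of
marked subgroups, the action on $\Phi$ being by conjugation. The orbit problem
is solvable, and finite generating sets of stabilisers are computable.
\end{prop}

The case $r=0$ is due to Cohen and Lustig \cite{CL} and to Rodenhausen and Wade
\cite{RW}.

\begin{proof}
Let $\delta(X)$ be the set of conjugacy classes of the following subgroups: the
$F_s$, for $s$ a large vertex of the tree of $\Phi$; and, for each
$\mu_j=[(A;f_1,\dots,f_n)]$, the groups $A$, $\bk{f_i}$ and $\bk{f_if_k}$. This
set is finite and computable, by Section \ref{sec:large} and Proposition
\ref{prop:fold}, and $\delta$ is equivariant. Let $G$ be the stabiliser of
$\delta(X)$.

It is enough to show that the orbit $GX$ is finite. Indeed, given $X'$, apply
(F3) to all orderings of $\delta(X)$. This decides whether some $\psi$ sends
$\delta(X')$ to $\delta(X)$, and gives generators of $G$. Equality of lists is
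decidable, so we can enumerate the finite orbit $GX$ and see whether it contains
$\psi X'$. Schreier's lemma gives generators of the stabiliser of $X$.

To prove finiteness, we may replace $G$ by the subgroup of finite index that
fixes each member of $\delta(X)$, and treat the entries of $X$ one at a time.

\emph{Marked subgroups.} Every point of the orbit of $[(A;f_1,\dots,f_n)]$ has a
representative $(A;f'_1,\dots,f'_n)$ in which all $\|f'_i\|=\|f_i\|$ and
$\|f'_if'_k\|=\|f_if_k\|$. Let $L$ bound these numbers. The axes of the
non-trivial $f'_i$ in the Cayley tree of $F$ lie in the minimal subtree of $A$,
and are pairwise at distance at most $L$. By the Helly property, some vertex of
this subtree is within $L$ of all of them, so each $f'_i$ moves it by at most
$3L$. After conjugating in $A$, this vertex lies in a fixed finite set. This
leaves finitely many tuples.

\emph{The outer automorphism.} Let $\Phi'\in G\Phi$. Then $M(\Phi')=M(\Phi)$,
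and for each large vertex $s$ of $\Phi$ there is a unique large vertex $s'$ of
$\Phi'$ with $F_{s'}=F_s$. Fix a large vertex $s_0$ of $\Phi$. For each $f$ in a
basis of $F$, let $s_0,\bk{c_1},s_1,\dots,\bk{c_n},s_n=fs_0f^{-1}$ be the
geodesic in $T$. Its white vertices are large. Both $s'_{i-1}$ and $s'_i$
centralise $c_i$, and $s'_n=fs'_0f^{-1}$ by uniqueness. Therefore
\[s'_0\,f\,s_0'^{-1}=s'_0s_n'^{-1}f=c_1^{m_1}\cdots c_n^{m_n}f,
\qquad |m_i|\le M(\Phi).\]
Conjugation by $s'_0$ represents $\Phi'$, so there are finitely many
possibilities for $\Phi'$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:mwp}}

A fibre preserving isomorphism preserves or negates heights. Negating the height
of $\Gamma'$ gives a unipotent linear suspension by Remark \ref{rem:re}, so it
suffices to treat height preserving isomorphisms. We may assume that the two
fibres are the same group $F$, and that every tuple has a non-trivial entry.

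Choose a code $\kappa_j$ of each $S_j$. By Lemma \ref{lem:code}, it suffices to
decide, for each of finitely many choices of codes $\kappa'_j$ of the $S'_j$,
whether some height preserving isomorphism sends every $\kappa_j$ to a conjugate
of $\kappa'_j$. Discard the choices in which some $\kappa_j$ and $\kappa'_j$
differ in their type, length, heights or positions.

Let $X$ consist of $\Phi$, the $F$-conjugacy classes of the elliptic codes
$\kappa_j$, and the entries of $\lambda(a^j)$ for the chains $a^j$ of the other
codes. Here a pair $(f,f')$ is viewed as the marked subgroup $(F;f,f')$. Define
$X'$ in the same way, from $\Phi'$ and the codes $\kappa'_j$, with chains $b^j$.

An elliptic code is centralised by its anchor, so its conjugacy classes under
$F$ and under the suspension coincide. We are therefore asking for
$\psi\in\Aut(F)$ such that $\psi X=X'$ and each $\psi a^j$ is conjugate to $b^j$
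in $\Gamma'$.

Proposition \ref{prop:orbit} decides whether some $\psi$ satisfies $\psi X=X'$.
If there is none, this choice of codes fails. Otherwise we find one, and use it
to identify $\Gamma$ with $\Gamma'$, so that $X=X'$. Compute generators
$\psi_1,\dots,\psi_d$ of the stabiliser of $X$, which lies in every $B_{a^j}$.
By Lemma \ref{lem:shear}, the required automorphism exists if and only if the
linear system
\[\sigma(a^j,b^j)=\sum_{i=1}^d n_i\,\rho_{a^j}(\psi_i)+k_j\,\rho_{a^j}(\phi)
\qquad\text{(one equation for each chain $a^j$)}\]
has a solution in integers $n_i,k_j$. This is decidable. \qed

\section{Minkowskian congruences}\label{sec:mink}

In this section we prove Theorem \ref{thm:mink}. Let $H$ be a finitely generated
subgroup of a unipotent linear suspension $\Gamma$, and put $N=H\cap F$.

The group $\Gamma$, and hence $H$, is residually $p$ for every prime $p$.
Indeed, $\phi$ has $p$-power order on $H_1(F;\Z/p)$, so by (F6) it has $p$-power
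order on every characteristic finite $p$-quotient $P$ of $F$. The resulting
quotients $P\rtimes\Z/p^k$, for large $k$, separate the elements of $\Gamma$.

\subsection{Groups of deficiency at least two}

\begin{prop}\label{prop:six}
Let $G$ be a centreless group that is residually $2$ and residually $3$, and has
a finite presentation with at least two more generators than relators. Then the
kernel of $\Out(G)\to\Aut(H_1(G;\Z/6))$ is torsion-free.
\end{prop}

\begin{proof}
Suppose that $\alpha\in\Aut(G)$ is trivial on $H_1(G;\Z/6)$ and has prime order
$q$ in $\Out(G)$. Identify $G$ with its group of inner automorphisms, so that it
has index $q$ in the finitely presented group $E=\bk{G,\alpha}\le\Aut(G)$.

Choose $p\in\{2,3\}$ different from $q$, and let $(G_i)$ be the lower
exponent-$p$ central series of $G$. Each $G_i$ is characteristic of $p$-power
index, and each normal subgroup of $p$-power index contains some $G_i$. On
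$G/G_i$, the automorphism $\alpha$ has $p$-power order by (F6), and $\alpha^q$
is inner. Hence \emph{every element of $E$ acts on every $G/G_i$ as an inner
automorphism}.

Let $E_i$ be the kernel of $E\to\Aut(G/G_i)$, and let $K_i=G\cap E_i$. These are
two descending chains of normal subgroups of finite index in $E$, each with
trivial intersection. We have $E=GE_i$, so $[E_i:K_i]=q$ and $[E:E_i]=[G:K_i]$.

We claim that $b_1(E_i)=b_1(K_i)$. Let $e\in E_i$, let $\chi:K_i\to\Z$ be a
homomorphism, and let $k\geq1$. The kernel of $\chi \bmod p^k$ contains some
$G_j$ with $j\ge i$, because its normal core in $G$ has $p$-power index. On
$G/G_j$, the element $e$ acts as conjugation by some $x\in G$. Like $e$, this
$x$ acts trivially on $G/G_i$, so $x\in K_i$. Hence
$\chi\circ e\equiv\chi \pmod{p^k}$. As $k$ is arbitrary, $E_i$ acts trivially on
$H^1(K_i;\Q)$, and the claim follows by transfer.

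By (F7), the sequences $b_1(E_i)/[E:E_i]$ and $b_1(K_i)/[E:K_i]$ have the same
limit. The first is $q$ times the second, so this limit is $0$. But the
Reidemeister--Schreier presentation of $K_i$ has at least $[G:K_i]+1$ more
generators than relators. So $b_1(E_i)=b_1(K_i)>[G:K_i]=[E:E_i]$, a
contradiction.
\end{proof}

\subsection{Subgroups with a finitely generated fibre}

\begin{prop}\label{prop:fibred}
Theorem \ref{thm:mink} holds when $H=N\rtimes\bk s$, where $h(s)>0$ and $N$ is
non-abelian and given by a finite basis.
\end{prop}

\begin{proof}
Let $\Psi\in\Out(N)$ be the class of conjugation by $s$. It is linear, since
$\phi$ is. Let $I$ be the kernel of $\Out(N)\to\Aut(H_1(N;\Z/6))$, and let $r$
be the order of the target. By Proposition \ref{prop:six}, $I$ is torsion-free.
By (F2), the $r$-th power of a linear element of $\Out(N)$ is unipotent linear.
Put $M=M(\Psi^r)$.

\emph{The quotient.} We need a characteristic subgroup $N_0\le[N,N]N^6$ of
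finite index in $N$ such that, if $\Psi^r\ne1$, the order of $\Psi$ in
$\Out(N/N_0)$ is divisible by $r^2M!$. To see that it exists, suppose that
$\Psi^r\neq1$. As $\Psi^r\in I$, the order of $\Psi$ is infinite. Given a prime
power $p^k$, let $\Theta$ be a positive power of $\Psi$ that is trivial on
$H_1(N;\Z/p)$. By (F5), $\Theta^{p^k}$ is non-trivial in $\Out(P)$ for some
characteristic finite $p$-quotient $P$ of $N$. By (F6), the order of $\Theta$ in
$\Out(P)$ is a power of $p$, so $p^k$ divides it, and divides the order of
$\Psi$. Intersecting finitely many such kernels with $[N,N]N^6$ gives $N_0$. We
find one by enumeration.

Let $H_0$ be the intersection of all the subgroups of $H$ of index at most
$[N:N_0]$. These include $N_0\bk s$ and all subgroups of index $3$. So
$H_0\cap N\le N_0$ and $H_0\le[H,H]H^3$.

\emph{The kernel is torsion-free.} Otherwise some $\alpha\in\Aut(H)$ is trivial
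on $H/H_0$ and has prime order $q$ in $\Out(H)$. It acts on $H^1(H;\Z)$ with
finite order and trivially modulo $3$, hence trivially by (F6). So $\alpha$
preserves heights, and induces some $A\in\Out(N)$. This $A$ commutes with
$\Psi$, and satisfies $A^q=\Psi^m$ for some $m$. It is trivial in $\Out(N/N_0)$,
so $A\in I$.

We show that $A\in\bk\Psi$. If $\Psi^r=1$, then $A$ is a torsion element of $I$,
so $A=1$. Assume that $\Psi^r\ne1$. Then $r^2M!$ divides $m$, by the choice of
$N_0$. If $q$ did not divide $m$, we could write $um+vq=1$, and $B=A^u\Psi^v$
would satisfy $B^q=\Psi$. A root of a linear element is linear, so Lemma
\ref{lem:root}, applied to $B^r$, would give $q\le M$. Then $q$ would divide $m$
after all. Thus both $q$ and $r^2$ divide $m$, and so $r$ divides $m/q$. Now
$A\Psi^{-m/q}$ is a torsion element of $I$, and $A=\Psi^{m/q}$.

After composing with an inner automorphism of $H$, then, $\alpha$ is the
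identity on $N$. The element $s^{-1}\alpha(s)\in N$ centralises $N$, so it is
trivial. Hence $\alpha$ was inner, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:mink}}

If $H$ is abelian, it is free abelian, and $H_0=H^3$ works by (F6). Assume that
$H$ is not abelian. Then neither is $N$, since the Klein bottle group is not
residually $3$. If $H=N$, Proposition \ref{prop:six} applies, with
$H_0=[H,H]H^6$.

Otherwise we use the HNN decomposition of Bieri and Strebel \cite{BS}. By
Theorem \ref{thm:tract}, we can compute a finite presentation of $H$ on
generators $s,a_1,\dots,a_n$ with $h(s)>0$ and $a_i\in N$. Put
\[A_k=\bk{\,s^ja_is^{-j} : 1\le i\le n,\ 0\le j\le k\,}\le F .\]
Then $N$ is the ascending union of the groups $N_k=s^{-k}A_{2k}s^k$. Each
relator has exponent sum zero in $s$, so for some $d\ge1$ each is conjugate to a
word in the displayed generators of $A_d$. Hence $H$ is the HNN extension of
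$A_d$ along $A_{d-1}\to sA_{d-1}s^{-1}$. For $k\ge d$, it follows that $A_k$ is
an amalgam of $k-d+1$ copies of $A_d$ along $k-d$ copies of $A_{d-1}$. Euler
characteristics give
\[\rk A_k=\rk A_d+(k-d)\,\varepsilon,\qquad
\varepsilon=\rk A_d-\rk A_{d-1},\]
and $\varepsilon$ is computable.

If $\varepsilon\le0$, the chain $(N_k)$ stabilises by (F4). We find $N$ as the
first $N_k$ that is normalised by $s$, and apply Proposition \ref{prop:fibred}.

If $\varepsilon>0$, the HNN presentation of $H$ has $1+\varepsilon\ge2$ more
generators than relators. The chain $(N_k)$ does not stabilise, so $N$ is not
finitely generated. The centre of $H$ is then trivial: a central $z\ne1$ would
lie outside $N$, and $N$ would embed with finite index in the finitely generated
group $H/\bk z$. Proposition \ref{prop:six} applies, with $H_0=[H,H]H^6$. \qed

\end{document}
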